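\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\er}{Erd\H{o}s--R\'enyi }

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}

\title{The hidden graph in respondent-driven sampling:\\ exact law, computation, and limits of reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A respondent-driven sample reveals the social ties used for recruitment and hides all other ties among its $n$ subjects. Crawford showed that the recruitment times define an exponential random graph model for these hidden ties. The algorithms proposed for this model and its extensions are not known to find its mode or sample from it efficiently. We show that both tasks are NP-hard, even with one seed and bounded degrees. We then compute the likelihood of the entire recruitment record, for arbitrary pair-specific waiting time distributions. The factor that causes the hardness cancels. For uniform and independent-edge priors, the resulting posterior can be maximized exactly and sampled approximately in polynomial time, whatever the degrees. Finally, we determine how much reconstruction can achieve. If ties form independently with probabilities at most $p$, any list of $K$ pairs contains on average $O(pK+(Kn^2p)^{1/3})$ hidden ties. Together with two trivial bounds, this is optimal for all $n$, $p$ and $K$. In a sparse \er population, a method whose precision is bounded below finds only $O(\sqrt m)$ of the $m$ hidden ties.
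\end{abstract}

\section{Introduction}

Many groups of interest to public health have no sampling frame, and are surveyed through their members' social ties. In respondent-driven sampling (RDS), each participant is given a few coupons with which to bring acquaintances into the study \citep{H97}. The investigator learns who recruited whom, when each person enrolled, and how many acquaintances each person has. A tie between two participants stays hidden unless a coupon passed along it.

\citet{C16} proposed to recover the hidden ties from the pace of recruitment. Assuming exponential waiting times on the edges, he derived a likelihood for the recruitment times, recognized it as an exponential random graph model (ERGM), and explored it by Markov chain Monte Carlo and simulated annealing. \citet{CCK16} extended the likelihood to a general waiting time distribution. \citet{CCK17} proved that it is log-submodular and obtained variational bounds on its normalizing constant, and \citet{CWH18} used it to estimate population size. These papers give neither an efficient algorithm of guaranteed accuracy nor a proof that none exists, and they assess reconstruction by simulation. \citet{CAZL18} observed that more than one graph can be compatible with the data, which leaves open whether most hidden ties can be found.

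Related likelihoods occur in the study of epidemics. When the transmission tree is treated as data, the likelihood of an outbreak on a graph is a product over edges \citep{BO02,GWH11}. RDS differs because coupons run out and, more importantly, because degrees are observed. Conditioning on degrees makes the edges dependent, and this is the source of both the computational and the statistical difficulty.

In this paper we first carry the product form over to RDS (Proposition~\ref{prop:lik}). This gives the likelihood of the whole recruitment record, with a separate waiting time distribution for every ordered pair. Crawford's formula is one of its two factors in the exponential case. We then prove three main results. The posterior based on the whole record can be maximized and sampled in polynomial time (Proposition~\ref{prop:alg}). The same tasks are NP-hard for Crawford's ERGM (Proposition~\ref{prop:hard}). Lastly, over all populations with independent ties, we find the largest number of hidden ties that an estimator can recover, up to a constant factor (Proposition~\ref{prop:limit}). Our sampling algorithm uses the recent approximation scheme for perfect matchings \citep{OAI26,LM26}; the other results do not.

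\section{Preliminaries}

We use the recruitment model of \citet{C16}, with a weaker assumption on waiting times.

\begin{assumption}\label{a:net}
The population network is a finite simple graph $G=(V,E)$ with $|V|=N$. A person enrolls at most once, as a seed or as a recruit, and on enrolling reports his or her degree and receives some number of coupons. Each recruitment uses one of the recruiter's coupons.
\end{assumption}

\begin{assumption}\label{a:wait}
Each ordered pair $(u,v)$ has a waiting time $T_{uv}>0$ with density $\varphi_{uv}$ and survival function $S_{uv}$. These times are independent of one another and of $G$. If $u$ enrolls at time $t_u$ and $\{u,v\}\in E$, then $u$ recruits $v$ at time $t_u+T_{uv}$, provided that $u$ still has a coupon and $v$ has not enrolled.
\end{assumption}

\begin{assumption}\label{a:design}
The seeds, their enrollment times, and the numbers of coupons are chosen by a possibly randomized rule, the \emph{design}, which sees only the past enrollments and recruitments. Enrollment times are distinct. The study ends at the $n$th enrollment, which occurs almost surely.
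\end{assumption}

Number the subjects $1,\ldots,n$ in order of enrollment, at times $t_1<\cdots<t_n$, and put $t_v=\infty$ if $v$ never enrolls. Let $M$ be the set of seeds. Let $\tau_i\le t_n$ be the time at which $i$ runs out of coupons or the study ends. The recruitment graph $G_R$ has an arc $(i,j)\in E_R$ when $i$ recruited $j$; we also regard $E_R$ as a set of undirected edges.

\begin{defn}[Recruitment record]
The record $\R$ consists of the identities of the subjects, their enrollment times, the coupons issued, and $G_R$. The observed data $\Y$ are the record without the identities, together with the degrees $\bd=(d_1,\ldots,d_n)$.
\end{defn}

\begin{defn}[Hidden ties]
Let $G_S$ be the subgraph of $G$ induced by the subjects, and let $\mathcal P$ be the set of pairs of subjects not in $E_R$. The set of hidden ties is $F=E\cap\mathcal P$, so that $G_S$ has edge set $E_R\cup F$. A candidate $F\subseteq\mathcal P$ is \emph{compatible} if $\deg_F(i)\le b_i:=d_i-\deg_{E_R}(i)$ for every $i$.
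\end{defn}

An edge is \emph{susceptible} while it joins a coupon holder to a person who has not enrolled. Let $s_k$ be the number of susceptible edges just before $t_k$; it is determined by $G_S$ and $\Y$. Put $w_1=0$ and $w_k=t_k-t_{k-1}$. When all waiting times are exponential with rate $\lambda$, Proposition~3 of \citet{C16} gives the time series likelihood
\begin{equation}\label{eq:old}
L(\w\mid G_S,\lambda)=\Big(\prod_{k\notin M}\lambda s_k\Big)e^{-\lambda\bs'\w}.
\end{equation}
Crawford's ERGM is \eqref{eq:old} normalized over compatible graphs.

\section{Likelihood of the recruitment record}

For a subject $i$ and a person $v$ with $t_v>t_i$, put
\[
\sigma_{\{i,v\}}=S_{iv}\big(\min\{\tau_i,t_v\}-t_i\big).
\]
Put $\sigma_e=1$ if neither end of $e$ is a subject.

\begin{prop}\label{prop:lik}
Under Assumptions \ref{a:net}--\ref{a:design}, the record has density
\begin{equation}\label{eq:lik}
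\mathcal L(\R\mid G)=\ind{E_R\subseteq E}\prod_{(i,j)\in E_R}\varphi_{ij}(t_j-t_i)\prod_{e\in E\setminus E_R}\sigma_e
\end{equation}
with respect to a measure that depends only on the design. For exponential waiting times and $E_R\subseteq E$,
\begin{equation}\label{eq:exp}
\mathcal L(\R\mid G)=\lambda^{n-|M|}e^{-\lambda\bs'\w}=L(\w\mid G_S,\lambda)\prod_{k\notin M}\frac1{s_k}.
\end{equation}
\end{prop}

\noindent All proofs are in the Appendix. To interpret \eqref{eq:exp}, take one seed and a fixed number of coupons per subject. Integration over $\w$ shows that $\prod_{k\notin M}1/s_k$ is the probability of the observed sequence of recruitments. Thus \eqref{eq:old} is the density of the times given that sequence. The sequence is also data, and its probability depends on $G_S$. A prior placed on $G$ before the study must therefore be updated by both factors.

\subsection{The posterior is a degree-weighted random graph}

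Call a nonnegative sequence $f$ \emph{log-concave} if its support is an interval and $f(k)^2\ge f(k-1)f(k+1)$. Call a function of $F\subseteq\mathcal P$ \emph{degree-weighted} if it is proportional to
\begin{equation}\label{eq:nu}
W(F)=\prod_{e\in F}\omega_e\prod_{i=1}^n f_i\big(\deg_F(i)\big),
\end{equation}
with every $\omega_e\ge0$ and every $f_i$ log-concave on $\{0,\ldots,n-1\}$.

\begin{cor}\label{cor:post}
The conditional law of $F$ given $(\R,\bd)$ is degree-weighted in each of the following cases.
\begin{enumerate}
\item[(a)] The edges of $G$ are independent, with probabilities $p_e<1$. In this case, given $\R$ alone, the pairs outside $E_R$ are edges independently, with probabilities
\begin{equation}\label{eq:q}
q_e=\frac{p_e\sigma_e}{1-p_e+p_e\sigma_e}\le p_e .
\end{equation}
\item[(b)] The functions $S_{uv}=S_u$ are positive and depend only on the recruiter, and the prior probability $\Pi(F)$ that the $n$ given people have degrees $\bd$ and induce the edge set $E_R\cup F$ is degree-weighted.
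\end{enumerate}
\end{cor}

\noindent Case (b) includes the uniform weights on compatible graphs used by \citet{C16}, and the weights $e^{-\gamma|F|}$ used by \citet{CWH18}. For exponential waiting times the posterior is proportional to
\begin{equation}\label{eq:exppost}
\Pi(F)\exp\Big[\lambda\sum_{\{i,j\}\in F,\ i<j}\big((\tau_i-t_j)_++\tau_j-t_j\big)\Big].
\end{equation}
When the prior is exchangeable and the waiting times are identically distributed, the posterior does not involve the subjects' identities. It is then also the law of $F$ given $\Y$.

\section{Estimating $G_S$ and $\lambda$}

\subsection{Polynomial-time algorithms for the posterior}

\begin{prop}\label{prop:alg}
Let $W$ have the form \eqref{eq:nu}, with $Z=\sum_FW(F)>0$.
\begin{enumerate}
\item[(a)] A maximizer of $W$ can be found by one maximum-weight matching computation on $O(n^2)$ nodes.
\item[(b)] If the weights are rational, a randomized algorithm samples from $W/Z$ to within total variation distance $\varepsilon$, and estimates $Z$ to within a factor $1\pm\varepsilon$ with probability at least $3/4$. Its running time is polynomial in $n$, $1/\varepsilon$, and the bit length of the weights.
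\end{enumerate}
\end{prop}

\noindent Laws of the form \eqref{eq:nu} are known as log-concave Holant measures. Earlier samplers for them restrict the capacities $b_i$, the degrees of the underlying graph, or the weights \citep{HLZ16,CG24,CCZ26}. Such restrictions do not suit RDS, where $\mathcal P$ is nearly complete and the weights in \eqref{eq:exppost} can be exponentially large. Our sampler updates the hidden degrees of two subjects at a time, and chooses the edges only at the end. This follows a strategy of \citet{AASV21} for planar matchings, and its analysis uses a variance inequality of \citet{CCZ26}.

The recruitment rate need not be known.

\begin{cor}\label{cor:joint}
In case (b) of Corollary \ref{cor:post}, let the waiting times be exponential, let $n>|M|$, and give $\lambda$ an independent Gamma prior with fixed shape $\eta\ge1$ and rate $\xi$. Then the marginal posterior of $G_S$ can be sampled to within $\varepsilon$, and the joint posterior density of $(G_S,\lambda)$ maximized to within a factor $1+\varepsilon$, in time polynomial in the input length, $1/\varepsilon$, and $(t_n-t_1)/\xi$.
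\end{cor}

\subsection{The time series likelihood is intractable}

The factor $\prod_ks_k$ is the only difference between \eqref{eq:old} and \eqref{eq:exp}. It changes the complexity of the problem.

\begin{prop}\label{prop:hard}
Fix $c\ge2$ and $\delta>0$. Consider data with one seed, $c$ coupons per subject, and all degrees at most $c+2$, and let $\lambda=1$.
\begin{enumerate}
\item[(a)] It is NP-hard to find a compatible graph at which \eqref{eq:old} is within a factor $\exp(n^{1-\delta})$ of its maximum.
\item[(b)] Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples Crawford's ERGM to within total variation distance $1/2$.
\end{enumerate}
Joint maximization of \eqref{eq:old} over $(G_S,\lambda)$ is also NP-hard.
\end{prop}

\noindent The likelihood of \citet{CCK16} contains \eqref{eq:old} as a special case, and so inherits this hardness.

\section{Limits of reconstruction}

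We now ask how many hidden ties can be found with unlimited computation. We allow the estimator to know all parameters, the subjects' identities, and any latent traits $\Theta$ that govern the formation of ties.

\begin{prop}\label{prop:limit}
Suppose that, given $\Theta$, Assumptions \ref{a:net}--\ref{a:design} hold and the edges of $G$ are independent with probabilities at most $p\in(0,1)$. Let $\widehat F\subseteq\mathcal P$ be a possibly randomized function of $(\Theta,\R,\bd)$ with $\E|\widehat F|\le K$. Then
\begin{equation}\label{eq:limit}
\E|\widehat F\cap F|\le\min\Big\{K,\ n^2p,\ 32pK+32\,(Kn^2p)^{1/3}\Big\}.
\end{equation}
Conversely, for all $n\ge2$, $p\in(0,1)$ and $0<K\le\binom n2$, some such population, design and estimator attain \eqref{eq:limit} up to an absolute constant factor, with exponential waiting times.
\end{prop}

\noindent The term $pK$ is what blind guessing can achieve. The bound holds for every sampling fraction, every design, and all waiting time distributions. It covers \er graphs, block models and bounded graphon models. The main step is an entropy inequality that limits what the degree sequence of a random subgraph reveals about its edges (Lemma~\ref{lem:deg}).

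Define the \emph{precision} of $\widehat F$ as $\E|\widehat F\cap F|/\E|\widehat F|$ and its \emph{recall} as $\E|\widehat F\cap F|/\E|F|$.

\begin{cor}\label{cor:er}
Let $G$ be an \er graph with edge probability $\mu/N<1$. Let the waiting times be identically distributed, let each subject receive $c\ge1$ coupons, and let $4c\le n\le N$. Then $m=\E|F|$ is of order $n^2/N$, and every estimator satisfies
\[
\text{precision}\times\text{recall}^2\le C/m ,
\]
where all constants depend only on $\mu$ and $c$.
\end{cor}

\noindent An estimator with precision bounded below therefore finds $O(\sqrt m)$ hidden ties on average. If $n$ is proportional to $N$, an estimator with recall bounded below has precision $O(1/N)$, the same order as a random guess.

\section{Discussion}

Using the whole recruitment record turns an NP-hard inference problem into a tractable one. The posterior can then be used to impute $G_S$, or to integrate it out when other quantities are of interest. Our guarantees are theoretical. The known running time bounds for counting perfect matchings are very large, so a practical sampler with a comparable guarantee remains to be found.

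An imputed graph should not be read as a map of the actual ties. In the setting of Corollary~\ref{cor:er}, once there are many hidden ties, no method recovers a fixed fraction of them with fixed precision. This is consistent with the true positive rates reported by \citet{C16}, which count the known recruitment edges as successes.

Proposition~\ref{prop:limit} has two limitations. Its optimality refers to the class of all populations and designs, and a particular design may reveal less. It also says little about strongly clustered populations, where some ties are likely given the latent traits or the other ties.

\appendix

\section{Proofs of Proposition \ref{prop:lik} and Corollary \ref{cor:post}}

Fix the randomization used by the design. A record is then determined by its discrete part (who enrolled, in what order, and recruited by whom) and the delays $t_j-t_i$ for $(i,j)\in E_R$. Use counting measure for the former and Lebesgue measure for the latter, restricted to records that agree with the design. Ignoring null events, such a record occurs if and only if
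\begin{enumerate}
\item[(i)] every $(i,j)\in E_R$ is an edge of $G$ with $T_{ij}=t_j-t_i$; and
\item[(ii)] every other edge $\{i,v\}$ with $t_i<t_v$ has $T_{iv}>\min\{\tau_i,t_v\}-t_i$.
\end{enumerate}
Necessity follows from Assumption \ref{a:wait}. For sufficiency, suppose the first $k-1$ enrollments agree with the record. By (ii), no unrecorded recruitment happens up to time $t_k$. By (i) or the design, the $k$th enrollment then happens as recorded.

The conditions involve distinct independent waiting times, which gives \eqref{eq:lik}. This expression does not involve the design's randomization, so we may average the reference measure over it. In the exponential case each edge contributes $e^{-\lambda x}$, where $x$ is the time it spends susceptible, and each recruitment contributes a further factor $\lambda$. The total susceptible time is $\bs'\w$, which gives \eqref{eq:exp}.

For Corollary \ref{cor:post}(a), both the prior and \eqref{eq:lik} are products over pairs, and \eqref{eq:q} follows. Given $\R$, the numbers $U_i$ of edges from $i$ to non-subjects are independent of one another and of $F$. Observing $\bd$ imposes $\deg_F(i)+U_i=b_i$. Hence \eqref{eq:nu} holds with $\omega_e=q_e/(1-q_e)$ and $f_i(k)=\Pr(U_i=b_i-k\mid\R)$. This is log-concave because $U_i$ is a sum of independent Bernoulli variables.

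For (b), put $\sigma_i=S_i(\tau_i-t_i)$. The posterior is proportional to $\Pi(F)\prod_{e\in F}\sigma_e\prod_i\sigma_i^{b_i-\deg_F(i)}$. So the prior weight of each pair $\{i,j\}$ is multiplied by $\sigma_{\{i,j\}}/(\sigma_i\sigma_j)$. This also gives \eqref{eq:exppost}. \qed

\section{Proof of Proposition \ref{prop:alg}}

Discard pairs with $\omega_e=0$.

\paragraph{The mode.} We use the construction of \citet{T54}. For each pair $e=\{i,j\}$ create nodes $e_i,e_j$, joined by an edge of weight $1/\omega_e$. If $f_i$ has support $[l_i,h_i]$, create slots $1,\ldots,h_i$ for $i$ and join each to all the nodes $e_i$. Edges at slot $k$ have weight $1$ if $k\le l_i$, and $f_i(k)/f_i(k-1)$ otherwise.

Consider matchings that cover every node $e_i$ and the first $l_i$ slots of every $i$. Such a matching determines the set $F$ of pairs whose edge $e_ie_j$ is unused, and it occupies $\deg_F(i)$ slots of $i$. By log-concavity it is best to occupy the first slots. The largest product of weights for a given $F$ is therefore a constant multiple of $W(F)$. Take logarithms, enforce the covering conditions by a large bonus, and apply the algorithm of \citet{E65}. This proves (a).

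\paragraph{Prescribed degrees.} We use the following theorem (\citealp{OAI26}; \citealp[Theorem 1.1]{LM26}). The number of perfect matchings of any finite simple graph can be estimated to within a factor $1\pm\varepsilon$, with failure probability at most $\delta$, in time polynomial in the input length, $1/\varepsilon$ and $\log(1/\delta)$.

The theorem extends to positive rational edge weights by a standard reduction. Clear denominators. Replace an edge $uv$ of integer weight $a$ by an acyclic digraph of size $O(1+\log a)$ with exactly $a$ paths from $u$ to $v$. Split each internal node into an edge that joins an entry node to an exit node, and forget directions. The internal nodes can be matched in one way without $u$ and $v$, in $a$ ways with both, and in no way with just one.

For a vector $\mathbf k$, let $Z(\mathbf k)$ be the sum of $\prod_{e\in F}\omega_e$ over sets $F$ with degree vector $\mathbf k$. In the construction above, give each $i$ exactly $k_i$ slots, with edges of weight $1$. The perfect matchings then have total weight $Z(\mathbf k)\prod_ik_i!/\prod_e\omega_e$. So we can approximate $Z(\mathbf k)$, and can decide exactly whether it vanishes. By deciding the pairs one at a time, we can also sample $F$ given its degrees. It remains to sample the degree vector $D$ of $F$, whose law is proportional to $Z(\mathbf k)\prod_if_i(k_i)$.

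\paragraph{A variance inequality.} For every function $h$ of $D$,
\begin{equation}\label{eq:bessel}
\sum_j\Var\big(\E[h\mid D_j]\big)\le2\Var h .
\end{equation}
This is due to \citet{CCZ26}, using a coupling of \citet{CG24}. We include a proof, which also allows $f_i(0)=0$.

Suppose $F$ and $F'$ have laws of the form \eqref{eq:nu} whose weights differ only at a vertex $v$, where they are $f(\cdot)$ and $f(\cdot+1)$. We claim that they can be coupled so that $\deg_F-\deg_{F'}=\mathbf 1_v\pm\mathbf 1_z$ for some random vertex $z$ and sign. Use induction on the number of available pairs. If none contains $v$, take $F=F'$. Otherwise, log-concavity makes $\deg_F(v)$ larger than $\deg_{F'}(v)$ in likelihood ratio order, and hence in mean. So some $e=\{v,v'\}$ has $\Pr(e\in F)\ge\Pr(e\in F')$. Couple these two indicators monotonically, condition on them, and remove $e$. If they agree, the remaining weights still differ by a shift at $v$. If $e\in F\setminus F'$, the remaining weights agree at $v$ and differ by a shift at $v'$, with the roles of $F$ and $F'$ exchanged. In both cases the claim follows by induction.

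Assume first that all $f_j$ are positive. Taking $f=\ind{\cdot=a+1}$ at $i$, we can couple the laws of $D$ given $D_i=a+1$ and given $D_i=a$ so that the other coordinates differ by at most one in total. On tuples $g=(g_j)$ of centered functions $g_j(D_j)$, define
\[
(Tg)_i=\E\Big[\sum_{j\ne i}g_j(D_j)\,\Big|\,D_i\Big].
\]
By the coupling, $T$ does not increase the norm $\max_{j,a}|g_j(a+1)-g_j(a)|$, so its eigenvalues have modulus at most $1$. It is self-adjoint for $\langle g,g'\rangle=\sum_j\E g_jg_j'$. Therefore
$\Var\sum_jg_j=\langle g,g\rangle+\langle g,Tg\rangle\le2\langle g,g\rangle$.
For $g_j=\E[h\mid D_j]-\E h$ we have $\langle g,g\rangle=\operatorname{Cov}(h,\sum_jg_j)$, and Cauchy--Schwarz gives \eqref{eq:bessel}. Every log-concave sequence is a limit of positive ones, obtained by attaching steep geometric tails. Both sides of \eqref{eq:bessel} are continuous in the law of $D$, so it holds in general.

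\paragraph{The Markov chain.} At each step, choose two subjects uniformly and resample their degrees given all the others. Let $v_r$ be the average of $\E\Var(h\mid D_{B^c})$ over sets $B$ of $r$ subjects. Conditioning on $D_{B^c}$ preserves the form \eqref{eq:nu}. Hence \eqref{eq:bessel} and the law of total variance give $v_{r-1}\ge(1-2/r)v_r$. This is the local-to-global argument of \citet{AL20}, and it yields
\[
v_2\ge v_n\prod_{r=3}^n\frac{r-2}{r}=\binom n2^{-1}\Var h .
\]
Now $v_2$ is the Dirichlet form of the chain, and the transition operator is an average of orthogonal projections. The chain therefore mixes in $O(n^2\log(1/(\varepsilon\nu_{\min})))$ steps, where $\nu_{\min}$ is the least positive probability of a degree vector. The quantity $\log(1/\nu_{\min})$ is polynomial in the input length.

Start from a feasible vector, found by matching. Each step needs at most $n^2$ values of $Z(\mathbf k)$. Estimating them with small enough inverse-polynomial error and failure probability changes the law of the whole run by at most $\varepsilon$. This gives the sampler. Finally, the class \eqref{eq:nu} is closed under fixing the status of a pair, so the reduction from counting to sampling of \citet{JVV86} estimates $Z$. \qed

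\section{Proof of Corollary \ref{cor:joint}}

Put $a=n-|M|+\eta\ge2$ and $x_F=\xi+\bs'\w$, so that $\xi\le x_F\le\xi+(t_n-t_1)\sum_id_i$. By \eqref{eq:exp}, the joint density is proportional to $\Pi(F)\lambda^{a-1}e^{-\lambda x_F}$. With $z=\log\lambda$ and $k(z)=\exp(az-e^z)$, the marginal weight of $F$ is
\[
\Pi(F)\,x_F^{-a}\int k(z+\log x_F)\,dz .
\]
The function $k$ is unimodal, satisfies $\max k\le\sqrt a\int k$, and has all but a fraction $\varepsilon$ of its mass in $|z|=O(\log(a/\varepsilon))$. So one grid of polynomial size and mesh $\varepsilon/a$ approximates all these integrals to within a factor $1\pm O(\varepsilon)$. It also approximates $\max_\lambda\lambda^{a-1}e^{-\lambda x_F}$ to within such a factor.

At each grid point the law of $F$ is \eqref{eq:exppost}, and $\lambda\xi$ is polynomially bounded. Its edge weights can thus be rounded to rationals of the permitted length. To sample, estimate the total weight at each grid point, choose a point accordingly, and apply Proposition~\ref{prop:alg}(b). To maximize, apply Proposition~\ref{prop:alg}(a) at every grid point. \qed

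\section{Proof of Proposition \ref{prop:hard}}

We reduce from three-dimensional matching \citep{K72}. We are given three disjoint sets of size $q$ and $m$ triples, each with one element from each set. We must decide whether some of the triples partition the elements. Number the elements $1,\ldots,3q$, set by set, and number the triples $g=1,\ldots,m$ in order of their first elements. We may assume that every element lies in a triple and that $m$ is large. Put
\[
\Lambda=m^{\lceil6/\delta\rceil+2},\qquad R=(m+1)\Lambda,\qquad \bar s=2m(c+1)+2,\qquad \kappa=2\bar s^2(6qmR+\Lambda).
\]

\paragraph{The data.} The seed begins a path in $G_R$, the \emph{spine}. To \emph{extend} the spine is to let its last vertex recruit the next one. Each triple $g$ has two \emph{special} subjects $u_g$ and $v_g$. The study consists of $3q$ rounds, each followed by a test. Round $r$ lasts for time $R$ and ends with an extension of the spine. For each triple $g$ containing element $r$, the following happens, at equally spaced times in $(g\Lambda-1,g\Lambda]$ measured from the start of the round.
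\begin{itemize}
\item If $r\le q$, the end of the spine recruits $u_g$, the spine is extended, its new end recruits $v_g$, and the spine is extended again.
\item If $q<r\le2q$, then $u_g$ recruits $c$ leaves, using all its coupons.
\item If $r>2q$, then $v_g$ does the same.
\end{itemize}
Test $r$ consists of $\kappa$ extensions of the spine, each after a wait of $1/s^*_{(r)}$, where $s^*_{(r)}$ is defined below. Special subjects report degree $c+2$, one more than their degree in $G_R$. All others report their degree in $G_R$. The compatible sets $F$ are therefore exactly the matchings on the $2m$ special subjects. We have $n=O(m^6\Lambda)$, so $n^{1-\delta}=o(\Lambda)$.

Let $y(t)$ count the special subjects who hold a coupon at time $t$ and whose partner in $F$ has enrolled. The number of susceptible edges equals its value for $F=\emptyset$, minus $y(t)$. During test $r$, $y(t)$ has a constant value $y_r$, and the number of susceptible edges is
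\[
s_{(r)}=1+(c+1)\alpha_r-y_r ,
\]
where $\alpha_r$ is the number of special subjects then holding coupons. Set $y_r^*=2r$ for $r\le q$ and $y_r^*=3q-r$ for $r\ge q$. Define $s^*_{(r)}=1+(c+1)\alpha_r-y^*_r$. Since every element lies in a triple, $y_r^*\le\alpha_r$. Thus every $s^*_{(r)}$, like every $s_k$ with $k\ge2$, lies in $[1,\bar s]$.

Call $F$ \emph{good} if all its edges have the form $\{u_g,v_g\}$ and $y_r=y_r^*$ for all $r$. Suppose the edges have this form, and put $y_0=0$. Then $y_r-y_{r-1}$ is the number of selected triples containing $r$, multiplied by $2$ if $r\le q$ and by $-1$ otherwise. So good sets correspond exactly to solutions of the instance.

\paragraph{The likelihood.} Put $\psi(x)=x-1-\log x$. Up to a term independent of $F$, test $r$ contributes $-\kappa\psi(s_{(r)}/s^*_{(r)})$ to $\log L$. The $O(m)$ recruitments within rounds contribute $O(m\log m)$ through their factors $s_k$. Up to a constant, what remains is the integral of $y(t)$ over the rounds.

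Consider an edge of $F$ whose ends belong to triples $g\le g'$, and whose later end enrolls in round $r_0$. An end that runs out of coupons in round $r_1$ is counted in $y_r$ for exactly $r_1-r_0$ tests. To within $1$, it contributes $R(r_1-r_0)+\Lambda(g''-g')$ to the integral, where $g''\in\{g,g'\}$ is its own triple. Let $\Delta(F)$ be the sum of $g'-g$ over the edges of $F$. Then, uniformly in $F$,
\begin{equation}\label{eq:gap}
\log L=\text{const}+\sum_{r=1}^{3q}\Big[R(y_r-y_r^*)-\kappa\,\psi\big(s_{(r)}/s^*_{(r)}\big)\Big]-\Lambda\,\Delta(F)+O(m\log m).
\end{equation}

If $F$ is good, both the sum and $\Delta(F)$ vanish. If $y_r=y_r^*$ for all $r$ but $F$ is not good, then $\Delta(F)\ge1$. If $y_r\ne y_r^*$ for some $r$, use $\psi(x)\ge(x-1)^2/(2\max\{1,x\}^2)$. It shows that the sum is at most $6qmR-\kappa/(2\bar s^2)=-\Lambda$. So each good set beats each set that is not good by $\Lambda-O(m\log m)$ in log-likelihood. This exceeds $n^{1-\delta}$, which proves (a).

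There are at most $(2m)^{2m}$ compatible sets. If a good set exists, the ERGM therefore gives the good sets probability at least $9/10$. A sampler as in (b) would produce one with probability at least $2/5$. Goodness can be checked, so this would put three-dimensional matching in RP.

For joint maximization, begin the study with $\kappa'$ further extensions of the spine at unit intervals. These have $s_k=w_k=1$. They change neither \eqref{eq:gap} nor $\bs'\w-(n-1)$, which is polynomially bounded in $m$. Maximizing over $\lambda$ raises $\log L$ above its value at $\lambda=1$ by $(n-1)\psi(\bs'\w/(n-1))$. For a large enough polynomial $\kappa'$, this lies in $[0,1]$ for every $F$, and the gap persists. \qed

\section{Proof of Proposition \ref{prop:limit}}

\begin{lem}\label{lem:deg}
Let $\Gamma$ be any simple graph on $n$ vertices. Keep each edge independently with probability $p$, and let $D$ be the degree vector of the kept edges. Put $\pi_e=\Pr(e\text{ is kept}\mid D)$. For $32p\le\theta\le1$,
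\[
\sum_{e\in\Gamma}\E(\pi_e-\theta)_+\le64\,n\sqrt{p/\theta}.
\]
\end{lem}

\begin{proof}
Let $X_e$ indicate that $e$ is kept, and order the edges arbitrarily. For $e=\{i,j\}$, let $D^e$ be the degree vector of the kept edges up to and including $e$. Say that $e$ is the $k$th edge of $\Gamma$ at $i$ and the $l$th at $j$. Write $H$ for entropy and $I$ for mutual information, with natural logarithms. Put
\[
\pi'_e=\E[X_e\mid D^e],\qquad \rho_e=\E[X_e\mid D_i^e,D_j^e],\qquad I_e=I(X_e;D^e\mid D^e_i,D^e_j).
\]

\emph{Step 1: the other degrees add little information.} Adding $e$ raises the entropy of the degree vector by $H(D^e)-H(D^e\mid X_e)=I(X_e;D^e)$. The same holds for each coordinate. By subadditivity of entropy,
\[
\sum_eI(X_e;D^e)=H(D)\le\sum_iH(D_i)=\sum_e\big[I(X_e;D^e_i)+I(X_e;D^e_j)\big].
\]
Given $X_e$, the degrees $D_i^e$ and $D_j^e$ are independent. So the bracket equals $I(X_e;D_i^e,D_j^e)+I(D_i^e;D_j^e)$, and the chain rule gives
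\begin{equation}\label{eq:chain}
\sum_eI_e\le\sum_eI(D_i^e;D_j^e).
\end{equation}

Put $x=D^e_i/k$ and $y=D^e_j/l$. By symmetry, $\E[X_e\mid D_i^e]=x$ and $\E[X_e\mid D_j^e]=y$. The joint law of $(D_i^e,D_j^e)$ therefore has density
\[
J=\frac{xy}{p}+\frac{(1-x)(1-y)}{1-p}=1+\frac{(x-p)(y-p)}{p(1-p)}
\]
with respect to the product of its marginals, and $\rho_e=xy/(pJ)$. The mean of $x-p$ is $(1-p)/k$ given $X_e=1$, and $-p/k$ given $X_e=0$. Jensen's inequality, applied conditionally on $X_e$, gives
\[
I(D_i^e;D_j^e)=\E\log J\le p\log\Big(1+\frac1{pkl}\Big)+\frac p{kl}.
\]
Call the right side $\beta(k,l)$. By Cauchy--Schwarz, $\beta(k,l)\le[\beta(k,k)+\beta(l,l)]/2$. Each rank $k$ occurs at most once at each vertex, and $\int_0^\infty\log(1+1/(pz^2))\,dz=\pi/\sqrt p$. Hence \eqref{eq:chain} yields
\begin{equation}\label{eq:info}
\sum_eI_e\le\frac n2\sum_{k\ge1}\beta(k,k)\le\frac n2\Big(\pi\sqrt p+\frac{\pi^2p}6\Big)\le2.4\,n\sqrt p .
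\end{equation}

\emph{Step 2: the two end degrees rarely suffice.} Let $a=\sqrt{p\theta/8}$, so that $2p\le a\le1/2$. If $x,y\le a$, then $J\ge1/4$ and $\rho_e\le4a^2/p=\theta/2$. Markov's inequality for $2^{D_i^e}$ gives
\[
\Pr(x>a\mid X_e=1)\le2(1+p)^{k-1}2^{-ak}\le2e^{-(\log2-1/2)ak},
\]
and similarly for $y$. Summing over vertices and ranks,
\begin{equation}\label{eq:local}
\sum_e\E\big[\rho_e\ind{\rho_e>\theta/2}\big]
=p\sum_e\Pr(\rho_e>\theta/2\mid X_e=1)
\le\frac{2np}{(\log2-1/2)a}\le29.5\,n\sqrt{p/\theta}.
\end{equation}

\emph{Step 3: conclusion.} Relative entropy dominates squared Hellinger distance, so $\E(\sqrt{\pi_e'}-\sqrt{\rho_e})^2\le I_e$. Since $\pi'_e\le2\rho_e+2(\sqrt{\pi'_e}-\sqrt{\rho_e})^2$,
\[
\E(\pi'_e-\theta)_+\le2\,\E\big[\rho_e\ind{\rho_e>\theta/2}\big]+2I_e .
\]
The vector $D-D^e$ is independent of $(X_e,D^e)$, so $\pi_e=\E[\pi'_e\mid D]$. Jensen's inequality gives $\E(\pi_e-\theta)_+\le\E(\pi'_e-\theta)_+$. Now sum over $e$ and use \eqref{eq:info} and \eqref{eq:local}.
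\end{proof}

\paragraph{Upper bound.} Condition on $(\Theta,\R)$. By \eqref{eq:q}, the pairs in $\mathcal P$ are edges independently, with probabilities $q_e\le p$, and independently of all other pairs. The first two bounds in \eqref{eq:limit} follow.

For the third, generate $F$ in two stages. Put each $e\in\mathcal P$ into a graph $\Gamma$ with probability $q_e/p$, then keep each edge of $\Gamma$ with probability $p$. Reveal to the estimator the graph $\Gamma$, all edges outside $\mathcal P$, and the degree vector of $F$. This information determines $\bd$. Given it, a pair $e$ lies in $F$ with probability $\pi_e$ if $e\in\Gamma$, and with probability $0$ otherwise. By Lemma~\ref{lem:deg},
\[
\E|\widehat F\cap F|\le\theta K+64\,n\sqrt{p/\theta}\qquad\text{for every }\theta\ge32p,
\]
the case $\theta>1$ being trivial. Take $\theta=\max\{32p,(32n\sqrt p/K)^{2/3}\}$. The right side is then at most $32pK+3\cdot32^{2/3}(Kn^2p)^{1/3}$, and $3\cdot32^{2/3}<32$.

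\paragraph{Lower bound.} Enroll $n$ fixed people as seeds, in a fixed order and without coupons. (Coupons may be issued if the seeds enroll so quickly that recruitment has negligible probability.) If all pairs have edge probability $p$, random guessing achieves $pK$. Since $pK\le\min\{K,n^2p\}$, it remains to achieve a constant multiple of $\min\{K,n^2p,(Kn^2p)^{1/3}\}$.

Put $b_0=(K/(np^2))^{1/3}$, $b=\min\{n,\max\{b_0,p^{-1/2}\}\}$, and $B=\lceil b\rceil\in[2,n]$. Form $\lfloor n/B\rfloor$ disjoint blocks of size $B$. Let the edge probability be $p$ within blocks and $0$ otherwise. List every pair within a block whose two ends have positive degree. This list contains all of $F$, and $\E|F|\ge nBp/8$. Its expected size is at most $nB(p+B^2p^2)/2$. If necessary, thin it at random to expected size $K$. The expected number of hidden ties on the list is then at least a constant times
\[
\min\{nbp,\ K,\ K/(b^2p)\}.
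\]
If $b\le p^{-1/2}$, the last term is at least $K$. Otherwise $b\le b_0$, and it is at least $nbp$. Finally, $nbp\ge\min\{n^2p,(Kn^2p)^{1/3}\}$. \qed

\section{Proof of Corollary \ref{cor:er}}

Put $p=\mu/N$. We know that $m\le n^2p$, and we first prove a matching lower bound. Choose $t_*$ with $S(t_*)=1/2$. Fix $i\le n/2$, and let $m_i$ be the expected number of hidden ties from $i$ to later subjects.

The pairs joining $i$ to the $N-i$ people not enrolled at time $t_i$ have not influenced the process up to that time, and neither have their waiting times. So the number of these pairs that are edges with $T_{iv}\le t_*$ is Binomial$(N-i,p/2)$. It is at least $c$ with probability at least some $\gamma=\gamma(\mu,c)>0$. Suppose this happens and $\tau_i-t_i>t_*$. Then all these neighbors enroll by time $t_i+t_*$, and $i$ recruits fewer than $c$ of them. So $i$ has a hidden tie to a later subject. It follows that
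\[
\Pr(\tau_i-t_i\le t_*)\ge\gamma-m_i .
\]

When $\tau_i-t_i\le t_*$, equation \eqref{eq:q} gives $q_{\{i,j\}}\ge p/2$ for every later subject $j$ not recruited by $i$. There are at least $n-i-c\ge n/4$ such subjects. Hence $m_i\ge(\gamma-m_i)np/8$, and so $m_i\ge\gamma np/(8+\mu)$. Summing over $i\le n/2$ shows that $m$ is of order $n^2p$.

Now let $K=\E|\widehat F|$ and $h=\E|\widehat F\cap F|$. Since $K\le n^2$ and $np\le\mu$, we have $pK\le\mu^{2/3}(Kn^2p)^{1/3}$. Proposition~\ref{prop:limit} then gives $h^3\le CKm$, which is the inequality $(h/K)(h/m)^2\le C/m$. \qed

\end{document}
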